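\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\begin{center}
{\LARGE Horizontal Sobolev curves with prescribed values\\[2mm] on a closed set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
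\end{center}
\bigskip\hrule\medskip
\noindent{\bf Abstract}
\medskip

Let $m\ge2$ and $1<p<\infty$. We determine which maps from an arbitrary closed subset of the line into a step two Carnot group extend to horizontal curves of class $L^m_p$, and we compute the least norm of an extension up to a constant factor. The extension criterion also holds for every step two distribution on a manifold, and for distributions of any step when the data satisfy a rank condition at the accumulation points of the set.
\medskip\hrule
\tableofcontents

\section{Introduction.}

This paper describes the traces of horizontal Sobolev curves on closed sets of times. Throughout, $m\ge 2$ is an integer and $1<p<\infty$. For a Euclidean space $V$, the space $L^m_p(\R;V)$ consists of the maps $U:\R\to V$ with $U^{(m-1)}$ locally absolutely continuous and $U^{(m)}\in L_p$.

Let $V_1,V_2$ be Euclidean spaces, and let $[\cdot,\cdot]:V_1\times V_1\to V_2$ be a skew bilinear map whose values span $V_2$. The corresponding \textit{step two Carnot group} is $\G=V_1\times V_2$ with the product
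\[
(u,z)(\tilde u,\tilde z)=(u+\tilde u,\ z+\tilde z+\tfrac12[u,\tilde u]).
\]
The standard symplectic form on $\R^{2n}$ gives the Heisenberg group $\HH^n$. A curve $\Gamma=(U,Z)$ is \textit{horizontal} if $Z'=\frac12[U,U']$. We write $L^m_p(\R;\G)$ for the set of horizontal curves with $U\in L^m_p(\R;V_1)$.

\begin{problem}\label{PR}
Given a closed set $E\subset\R$ and a map $\gamma=(u,z):E\to\G$, determine whether $\gamma$ is the restriction of a curve in $L^m_p(\R;\G)$, and find the order of magnitude of
\[
\|\gamma\|_E=\inf\{\|U^{(m)}\|_{L_p(\R)}:\ (U,Z)\in L^m_p(\R;\G),\ (U,Z)|_E=\gamma\}.
\]
\end{problem}

Here $\inf\emptyset=\infty$. To state the answer we need a measure of the failure of a path to enclose the right area. For $a<b$ in $E$ and $P\in C^1([a,b];V_1)$, put
\[
\sigma(a,b)=z(b)-z(a)-\tfrac12[u(a),u(b)],\qquad
Q(P)=\tfrac12\int_a^b[P(t)-P(a),P'(t)]\,dt .
\]
For $\xi\in V_2$ define $J_\xi:V_1\to V_1$ by $\langle J_\xi v,w\rangle=\langle\xi,[v,w]\rangle$. Let $\rho(P;a,b)$ be the least $\rho\ge0$ such that
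\begin{equation}\label{RHO}
|\langle\xi,\sigma(a,b)-Q(P)\rangle|\le\rho\int_a^b|J_\xi P'|\,dt+\rho^2
\qquad\text{whenever }|\xi|=1 .
\end{equation}
In $\HH^n$ this number is comparable to $A/(\int_a^b|P'|+\sqrt A)$, where $A=|\sigma(a,b)-Q(P)|$ and $0/0=0$. For $x_0<\dots<x_m$ in $E$ we set
\[
\Dc\gamma[x_0,\dots,x_m]=\inf\ \sum_{i=0}^{m-1}
\frac{\left(\max_{[x_i,x_{i+1}]}|P_i-P_{i+1}|+\rho(P_i;x_i,x_{i+1})\right)^p}{(x_{i+1}-x_i)^{mp-1}} .
\]
The infimum is a finite dimensional one. It is taken over $V_1$-valued polynomials $P_0,\dots,P_m$ of degree less than $m$ with $P_i(x_i)=u(x_i)$.

Our first theorem solves Problem \ref{PR}.

\begin{theorem}\label{MAIN}
Let $E\subset\R$ be closed, with $\#E\ge m+1$. A map $\gamma:E\to\G$ has an extension in $L^m_p(\R;\G)$ if and only if
\[
\Lc(\gamma:E)=\sup_{x_0<\dots<x_n}\Big(\sum_{i=0}^{n-m}\Dc\gamma[x_i,\dots,x_{i+m}]\Big)^{1/p}<\infty ,
\]
where $n\ge m$ and $x_0,\dots,x_n\in E$ are arbitrary. Moreover, $\|\gamma\|_E\sim\Lc(\gamma:E)$, with constants depending only on $m$, $p$ and $\G$.
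\end{theorem}

For a finite set $S$ let $I_S$ be its convex hull, and let $\Ec\gamma[S]$ be the infimum of $\int_{I_S}|U^{(m)}|^p$ over horizontal curves which agree with $\gamma$ on $S$. We show in Lemma \ref{DE} that $\Dc\gamma[S]\sim\Ec\gamma[S]$. Theorem \ref{MAIN} is therefore a finiteness principle: the energy of the best extension is obtained by adding the energies of $(m+1)$-point problems. For sequences, a single sum is enough.

\begin{theorem}\label{SEQ}
If $E=\{x_i\}$ is a finite or infinite strictly increasing sequence with at least $m+1$ terms, then
$\|\gamma\|_E^p\sim\sum_i\Dc\gamma[x_i,\dots,x_{i+m}]$, with constants depending only on $m$, $p$ and $\G$.
\end{theorem}

For many sets the auxiliary polynomials can be eliminated. Call $E$ \textit{$\kappa$-thick} if any two points $a<b$ of $E$ belong to an $m$-point subset of $E$ of diameter at most $\kappa(b-a)$. Sets without isolated points are thick, and so are sequences of at least $m$ points with bounded ratios of adjacent gaps. When $m=2$, every set is $1$-thick. For an $m$-point set $S\subset E$, let $L_S$ be the polynomial of degree less than $m$ interpolating $u$ on $S$, and let
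\[
\rho[S]=\max\{\rho(L_S;a,b):\ a,b\in S,\ a<b\}.
\]
As usual, $\Delta^m$ denotes the divided difference of order $m$.

\begin{theorem}\label{THICK}
Let $E$ be closed and $\kappa$-thick, with $\#E\ge m+1$. Then $\|\gamma\|_E^p\sim\Ac(\gamma:E)$, where
\[
\Ac(\gamma:E)=\sup_{x_0<\dots<x_n}\Big\{\sum_{i=0}^{n-m}(x_{i+m}-x_i)\,|\Delta^mu[x_i,\dots,x_{i+m}]|^p
+\sum_{i=0}^{n-m+1}\frac{\rho[x_i,\dots,x_{i+m-1}]^p}{(x_{i+m-1}-x_i)^{mp-1}}\Big\}.
\]
Here $n\ge m-1$ and $x_i\in E$. The constants depend only on $m$, $p$, $\kappa$ and $\G$.
\end{theorem}

For example, if $m=2$ and $\G=\HH^n$, the theorem applies to all closed sets, and
\[
\rho[a,b]\sim\frac{|\sigma(a,b)|}{|u(b)-u(a)|+|\sigma(a,b)|^{1/2}} .
\]

The criterion does not depend on the group structure. Let $M\subset\R^d$ be a connected smooth embedded manifold, and let $\Hc\subset TM$ be a smooth bracket generating distribution of constant rank $r$. A curve in $M$ is horizontal if it is tangent to $\Hc$. For a map $\gamma:E\to M$ we now let $\Ec\gamma[S]$ be the infimum of $\int_{I_S}|\Gamma^{(m)}|^p$ over horizontal curves $\Gamma\in W^m_p(I_S;\R^d)$ with $\Gamma|_S=\gamma|_S$.

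A chart $(u,z)\in\R^r\times\R^k$ is \textit{adapted} if $\Hc$ is given in it by $dz=\Theta(u,z)\,du$. Such charts exist at every point. In an adapted chart, $\Hc$ is spanned by the fields $X_v=(v,\Theta v)$, $v\in\R^r$. Given an $\R^r$-valued polynomial $P$, define time dependent vector fields by
\[
Y^0_w=X_w,\qquad Y^{j+1}_w=\partial_tY^j_w+[X_{P'(t)},Y^j_w].
\]

\begin{definition}\label{ND}
A continuous map $\gamma:E\to M$ is nondegenerate at an accumulation point $x$ of $E$ if some adapted chart at $\gamma(x)$ has the following property. Write $\gamma=(u,z)$. If $\deg P<m$ and $u(t)-P(t)=o(|t-x|^{m-1})$ as $t\to x$ in $E$, then the vectors
\[
[X_v,X_w]\quad\text{and}\quad Y^j_w\qquad(v,w\in\R^r,\ 0\le j<m),
\]
evaluated at time $x$ and at the point $\gamma(x)$, span $T_{\gamma(x)}M$.
\end{definition}

There is at most one such $P$. \textit{If $\Hc$ has step two, that is, $\Hc+[\Hc,\Hc]=TM$, then every continuous map is nondegenerate.} For an example of step three, take the Engel group, with frame $X_1=\partial_1$, $X_2=\partial_2+x_1\partial_3+\frac12x_1^2\partial_4$. There the condition holds whenever $m\ge3$ and $P_1'(x)\ne0$.

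\begin{theorem}\label{MAN}
Let $E\subset\R$ be compact, with $\#E\ge m+1$. Let $\gamma:E\to M$ be continuous, and nondegenerate at every accumulation point of $E$. Then $\gamma$ has a horizontal extension $\Gamma:\R\to M$ in $L^m_p(\R;\R^d)$ if and only if
\begin{equation}\label{VM}
\sup_{x_0<\dots<x_n\ \text{in }E}\ \ \sum_{i=0}^{n-m}\Ec\gamma[x_i,\dots,x_{i+m}]<\infty .
\end{equation}
\end{theorem}

Without nondegeneracy the theorem is false, even if $m+1$ is replaced by any larger number of points. See Proposition \ref{EX}.
\medskip

We turn to earlier work. For real valued functions, Whitney \cite{W} described the traces of $C^m(\R)$ by divided differences. The traces of $L^m_p(\R)$ were described by de Boor \cite{dB} for sequences and by Shvartsman \cite{Sh1} for all closed sets. We use both theorems, and the form of our criteria follows theirs.

For horizontal curves with \textit{prescribed derivatives}, $C^1$ extension theorems were proved by Zimmerman \cite{Z1} in $\HH^n$, by Juillet and Sigalotti \cite{JS} in pliable Carnot groups, and by Sacchelli and Sigalotti \cite{SS} on sub-Riemannian manifolds. In the Heisenberg group, the classes $C^m$ and $C^{m,\omega}$ were treated by Pinamonti, Speight and Zimmerman \cite{PSZ1} and by Speight and Zimmerman \cite{SZ}. Inequality \eqref{RHO} is a step two form of their comparison of area with velocity.

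The problem with \textit{prescribed values only} was taken up by Zimmerman \cite{Z2}, who replaced Taylor polynomials by interpolating polynomials in this comparison. He obtained a finiteness principle in the Heisenberg group with a loss in the modulus of continuity. The loss was removed in \cite[Theorem 3.2]{PSZ2}, for compact sets with finitely many isolated points. We know of no earlier trace theorem for horizontal curves in $L^m_p$ with $m\ge2$ and $p<\infty$, even in $\HH^1$. The results above also allow arbitrary isolated points and more general targets.

Isolated points are the main difficulty. The area prescribed over a very short gap constrains derivatives of $U$ which the values of $u$ do not determine accurately. So one cannot first extend $u$ and then repair the area gap by gap. Instead, we cut a finite set into clusters of at most $m$ points, and on each cluster we keep an almost optimal solution of an $(m+1)$-point problem. The clusters are chosen so that the gaps between them are long enough to join these solutions. The joining is done by a perturbation with prescribed moments. This leaves an error of second order in the end point, which is removed by small loops.

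\section{Notation and scalar extension theorems.}

In Sections 2--5, the letter $C$ and the symbols $O(\cdot)$ and $\sim$ refer to constants depending only on $m$, $p$ and the target, and in Section 5 also on $\kappa$. For a compact interval $I$ we put
\[
\|P\|_I=\max_I|P|+|I|\max_I|P'| .
\]
The \textit{jet} of a function at a point is the list of its derivatives of orders $0,\dots,m-1$. Two $W^m_p$-functions on adjacent intervals, with equal jets at the common end point, form a $W^m_p$-function. In particular, $U\in W^m_p(I;V)$ extends to $\R$ by Taylor polynomials with no increase of $\|U^{(m)}\|_{L_p}$.

We shall use the following facts.
\smallskip

$(\bigstar1)$ If $F\in W^m_p(I;V)$ vanishes at $m$ points of $I$, or has zero jet at a point of $I$, then
\[
\max_I|F^{(j)}|\le|I|^{m-j-1/p}\,\|F^{(m)}\|_{L_p(I)},\qquad 0\le j<m .
\]
Indeed, for each unit vector $e$, all the functions $\langle e,F^{(j)}\rangle$, $j<m$, have zeros in $I$. It remains to integrate and apply H\"older's inequality.
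\smallskip

$(\bigstar2)$ If $x_0<\dots<x_m$, then $(x_m-x_0)\,|\Delta^mF[x_0,\dots,x_m]|^p\le\int_{x_0}^{x_m}|F^{(m)}|^p$.
\smallskip

$(\bigstar3)$ (de Boor \cite{dB}.) A map $f:\{x_0<\dots<x_n\}\to V$, $n\ge m$, has an extension $F\in L^m_p(\R;V)$ with
\begin{equation}\label{DB}
\|F^{(m)}\|_{L_p}^p\le C\sum_{i=0}^{n-m}(x_{i+m}-x_i)\,|\Delta^mf[x_i,\dots,x_{i+m}]|^p .
\end{equation}

$(\bigstar4)$ (Shvartsman \cite{Sh1}.) Let $E$ be closed, $\#E\ge m+1$, and $f:E\to V$. If the sum in \eqref{DB} is at most $\lambda^p$ for all $x_0<\dots<x_n$ in $E$, then $f$ has an extension $F\in L^m_p(\R;V)$ with $\|F^{(m)}\|_{L_p}\le C\lambda$.
\smallskip

For $(\bigstar2)$--$(\bigstar4)$ in this form see \cite[Section 3.1, Theorems 1.7 and 1.8]{Sh2}. The vector valued statements follow at once from the scalar ones.
\smallskip

$(\bigstar5)$ Consider a family of maps which agree at $m$ fixed points and satisfy $\|U^{(m)}\|_{L_p}\le\lambda$. By $(\bigstar1)$ it is bounded in $C^{m-1}$ on bounded intervals. Since $p>1$, each sequence in the family has a subsequence converging in $C^{m-1}_{\rm loc}$, and the limit again satisfies $\|U^{(m)}\|_{L_p}\le\lambda$.

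\section{The criterion in Carnot groups: auxiliary results.}

Let $a<b$ be points of $E$, and write $I=[a,b]$, $h=b-a$. We call $U\in W^m_p(I;V_1)$ \textit{admissible} if it is the first component of a horizontal curve from $\gamma(a)$ to $\gamma(b)$. Integration of $Z'=\frac12[U,U']$ shows that this means
\[
U(a)=u(a),\qquad U(b)=u(b),\qquad Q(U)=\sigma(a,b).
\]
The last equality is equivalent to $\rho(U;a,b)=0$.

\subsection{Correction of the area on one interval.}

\begin{lemma}\label{STAB}
For $P,\tilde P\in C^1(I;V_1)$ we have $\rho(\tilde P;a,b)\le C\,(\rho(P;a,b)+\|\tilde P-P\|_I)$.
\end{lemma}

\begin{proof}
Put $\phi=\tilde P-P$, $\delta=\|\phi\|_I$, $\rho=\rho(P;a,b)$, and $\ell_\xi(P)=\int_I|J_\xi P'|$ for $|\xi|=1$. We have
\begin{equation}\label{QEXP}
Q(P+\phi)-Q(P)=\tfrac12\int_I[\phi-\phi(a),P']+\tfrac12\int_I[P-P(a),\phi']+Q(\phi).
\end{equation}
Since $|J_\xi(P-P(a))|\le\ell_\xi(P)$, the scalar product of \eqref{QEXP} with $\xi$ is at most $2\delta\ell_\xi(P)+C\delta^2$ in absolute value. Also $\ell_\xi(P)\le\ell_\xi(\tilde P)+C\delta$. Hence
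\[
|\langle\xi,\sigma(a,b)-Q(\tilde P)\rangle|\le(\rho+2\delta)\,\ell_\xi(\tilde P)+C(\rho+\delta)^2 .\qedhere
\]
\end{proof}

The \textit{moments} of a function $\phi$ on $[0,1]$ are the integrals $\int_0^1s^j\phi(s)\,ds$, $0\le j\le m-2$. Fix real functions $\beta_0,\dots,\beta_{m-2}\in C_c^\infty(0,1)$ with $\int_0^1s^j\beta_l\,ds=\delta_{jl}$ for these $j$. The next lemma supplies loops in the coordinate planes. Compare \cite{LS} for the use of such loops in the $C^1$ case.

\begin{lemma}\label{LOOP}
For each Euclidean space $V$ there is an affine map $\zeta\mapsto\psi_\zeta$ from $\Lambda^2V$ to $C_c^\infty((0,1);V)$ such that $\psi_\zeta$ has zero moments and $\frac12\int_0^1\psi_\zeta\wedge\psi_\zeta'=\zeta$.
\end{lemma}

\begin{proof}
Fix a basis $(e_i)$ of $V$. For the pairs $i<l$ choose nonzero functions in $C_c^\infty(0,1)$ with disjoint supports, and let $g_{il}$ be their derivatives of order $m-1$. Put $f_{il}=g_{il}'/\|g_{il}'\|_{L_2}^2$. These functions have zero moments, and $\int f_{il}g_{il}'=-\int g_{il}f_{il}'=1$. For $\zeta=\sum_{i<l}\zeta_{il}\,e_i\wedge e_l$ take $\psi_\zeta=\sum_{i<l}(f_{il}\,e_i+\zeta_{il}\,g_{il}\,e_l)$.
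\end{proof}

\begin{lemma}\label{CORR}
Let $H\in W^m_p(I;V_1)$ agree with $u$ at $a$ and $b$. There is an admissible $U$ with the same jets as $H$ at $a$ and $b$, such that
\[
\|U^{(m)}\|_{L_p(I)}\le C\left(\|H^{(m)}\|_{L_p(I)}+h^{1/p-m}\rho(H;a,b)\right).
\]
\end{lemma}

\begin{proof}
The number $\rho$ is unchanged by an increasing affine change of time, so we may take $I=[0,1]$. Let $\delta=\|H^{(m)}\|_{L_p}+\rho(H;0,1)$. If $\delta=0$, take $U=H$. Otherwise, by Taylor's formula,
\[
H'(s)=\sum_{j=0}^{m-2}c_js^j+O(\delta).
\]
By \eqref{RHO}, the vector $A=\sigma(0,1)-Q(H)$ satisfies
\[
\langle\xi,A\rangle\le\delta\sum_j|J_\xi c_j|+C\delta^2|\xi|\qquad\text{for all }\xi\in V_2 .
\]
The right side is the support function of the compact convex set
$\{\sum_j[w_j,c_j]+e:\ |w_j|\le\delta,\ |e|\le C\delta^2\}$. Thus $A$ lies in this set, and we fix such a representation $A=\sum_j[w_j,c_j]+e$.

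The bracket induces a linear map of $\Lambda^2V_1$ onto $V_2$. Let $y\mapsto\zeta(y)$ be a fixed linear right inverse. For $R\ge1$ and $y\in V_2$ with $|y|\le1$, set
\[
\phi_y=\sum_j\beta_jw_j+R\delta\,\psi_{\zeta(y)} .
\]
An integration by parts in \eqref{QEXP} gives $Q(H+\phi_y)=Q(H)+\int[\phi_y,H']+Q(\phi_y)$. The moment conditions and Lemma \ref{LOOP} give
\[
\int_0^1[\phi_y,H']=\sum_j[w_j,c_j]+O(R\delta^2),\qquad Q(\phi_y)=R^2\delta^2y+O(R\delta^2).
\]
Therefore
\[
Q(H+\phi_y)-\sigma(0,1)=R^2\delta^2\,(y+\ve(y)),\qquad|\ve(y)|\le C/R,
\]
with $\ve$ continuous. Fix $R$, depending only on $m$, $p$ and $\G$, so that $|\ve|\le1$. By Brouwer's theorem, $-\ve$ has a fixed point $y$ in the unit ball. Then $U=H+\phi_y$ is admissible, coincides with $H$ near the end points, and satisfies $\|U^{(m)}\|_{L_p}\le C\delta$.
\end{proof}

\begin{lemma}\label{GLUE}
Let $U_0$ be admissible on $I$. Suppose that a number $\mu$ and vectors $v_{x,j}$ satisfy
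\begin{equation}\label{HYP}
\|U_0^{(m)}\|_{L_p(I)}\le\mu,\qquad |v_{x,j}-U_0^{(j)}(x)|\le\mu\,h^{m-j-1/p}\quad(x=a,b;\ 1\le j<m).
\end{equation}
Then there is an admissible $U$ with $U^{(j)}(x)=v_{x,j}$ for these $x,j$, and $\|U^{(m)}\|_{L_p(I)}\le C\mu$.
\end{lemma}

\begin{proof}
Add to $U_0$ the Hermite polynomial of degree less than $2m$ which vanishes at $a,b$ and changes the derivatives there to $v_{x,j}$. By scaling, the resulting map $H$ satisfies $\|H^{(m)}\|_{L_p(I)}\le C\mu$ and $\|H-U_0\|_I\le C\mu h^{m-1/p}$. Lemma \ref{STAB} gives $\rho(H;a,b)\le C\mu h^{m-1/p}$. Now apply Lemma \ref{CORR}.
\end{proof}

\subsection{The local energy and the necessity part.}

\begin{lemma}\label{DE}
For every $S=\{x_0<\dots<x_m\}\subset E$ we have $\Dc\gamma[S]\sim\Ec\gamma[S]$.
\end{lemma}

\begin{proof}
Write $I_i=[x_i,x_{i+1}]$. Let $(U,Z)$ be a horizontal curve interpolating $\gamma$ on $S$, and let $P_i$ be the Taylor polynomial of $U$ of order $m-1$ at $x_i$. By $(\bigstar1)$,
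\[
\|U-P_i\|_{I_i}+\|U-P_{i+1}\|_{I_i}\le4\,|I_i|^{m-1/p}\|U^{(m)}\|_{L_p(I_i)} .
\]
Since $\rho(U;x_i,x_{i+1})=0$, Lemma \ref{STAB} bounds the $i$-th term in the definition of $\Dc\gamma[S]$ by $C\int_{I_i}|U^{(m)}|^p$. Hence $\Dc\gamma[S]\le C\,\Ec\gamma[S]$.

Conversely, take any $P_0,\dots,P_m$ as in that definition. Let $H_i$ be the polynomial of degree less than $2m$ with the jet of $P_i$ at $x_i$ and the jet of $P_{i+1}$ at $x_{i+1}$. Scaling and equivalence of norms on polynomials give
\[
\|H_i-P_i\|_{I_i}+|I_i|^{m-1/p}\|H_i^{(m)}\|_{L_p(I_i)}\le C\max_{I_i}|P_i-P_{i+1}| .
\]
By Lemmas \ref{STAB} and \ref{CORR}, we can replace $H_i$ by an admissible map with the same end jets, whose energy is at most $C$ times the $i$-th term. These maps fit together. Thus $\Ec\gamma[S]\le C\,\Dc\gamma[S]$.
\end{proof}

If $(U,Z)$ extends $\gamma$ and $x_0<\dots<x_n$ lie in $E$, then
\begin{equation}\label{NEC}
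\sum_{i=0}^{n-m}\Ec\gamma[x_i,\dots,x_{i+m}]\le\sum_{i=0}^{n-m}\int_{x_i}^{x_{i+m}}|U^{(m)}|^p\le m\,\|U^{(m)}\|_{L_p}^p .
\end{equation}
Together with Lemma \ref{DE}, this proves the lower bounds for $\|\gamma\|_E$ in Theorems \ref{MAIN} and \ref{SEQ}.

\section{The criterion in Carnot groups: sufficiency.}

Let $T=\{x_0<\dots<x_n\}$, $n\ge m$. The sets $\{x_i,\dots,x_{i+m}\}$ are its \textit{windows}, and the intervals $[x_i,x_{i+1}]$ are its \textit{gaps}. A gap $I$ is \textit{long} if it has maximal length among the gaps of at least one window. Choose such a window and call it $S(I)$, so that
\begin{equation}\label{LONG}
\diam S(I)\le m|I| .
\end{equation}
The long gaps cut $T$ into runs of consecutive points, which we call \textit{clusters}. Every window contains a long gap, so a cluster has at most $m$ points.

\begin{lemma}\label{CL}
Each cluster $\Cc$ lies in a window $S(\Cc)$ such that $\diam S(\Cc)\le m|I|$ for every long gap $I$ adjacent to $\Cc$.
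\end{lemma}

\begin{proof}
There are one or two adjacent long gaps. Let $I$ be a shortest one. By symmetry, assume that it lies to the right of $\Cc$. If $\Cc\subset S(I)$, take $S(\Cc)=S(I)$.

Otherwise $S(I)$ begins at a point of $\Cc$ other than the first. Let $S(\Cc)$ be the window beginning at the first point of $\Cc$. It contains $\Cc$, and each of its gaps either joins two points of $\Cc$ or is a gap of $S(I)$. A longest gap of $S(\Cc)$ is long, so it does not join two points of $\Cc$. Hence it is a gap of $S(I)$, and its length is at most $|I|$.
\end{proof}

The next lemma does not involve the group. It will be used again in Section 6.

\begin{lemma}\label{MU}
Let $F\in W^m_p(I_T;V)$. For each window $S$, let $U_S\in W^m_p(I_S;V)$ agree with $F$ on $S$. Denote by $\Cc_x$ the cluster containing $x\in T$. There are numbers $\mu_I$, indexed by the long gaps $I=[a,b]$, such that \eqref{HYP} holds with
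\[
U_0=U_{S(I)},\qquad v_{x,j}=U_{S(\Cc_x)}^{(j)}(x),\qquad\mu=\mu_I,
\]
and
\[
\sum_I\mu_I^p\le C\Big(\int_{I_T}|F^{(m)}|^p+\sum_S\int_{I_S}|U_S^{(m)}|^p\Big).
\]
\end{lemma}

\begin{proof}
Put $e(S)=\|U_S^{(m)}\|_{L_p(I_S)}+\|F^{(m)}\|_{L_p(I_S)}$ and
\[
\mu_I=m^m\big(e(S(I))+e(S(\Cc_a))+e(S(\Cc_b))\big).
\]
By $(\bigstar1)$, we have $|U_S^{(j)}-F^{(j)}|\le|I_S|^{m-j-1/p}e(S)$ on $I_S$. The three windows in the definition of $\mu_I$ have diameter at most $m|I|$, by \eqref{LONG} and Lemma \ref{CL}. Comparing both $v_{x,j}$ and $U_0^{(j)}(x)$ with $F^{(j)}(x)$, we obtain \eqref{HYP}.

A window occurs in $\mu_I$ only if it contains an end point of $I$, hence for at most $m+2$ gaps. The interiors of the intervals $I_S$ cover each point at most $m$ times. The bound for the sum follows.
\end{proof}

\begin{proposition}\label{FIN}
If $T\subset E$ is finite and $\#T\ge m+1$, then $\|\gamma\|_T^p\le C\sum_S\Ec\gamma[S]$, where $S$ runs over the windows of $T$.
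\end{proposition}

\begin{proof}
Let $\lambda^p>\sum_S\Ec\gamma[S]$. For each window choose a horizontal curve $(U_S,Z_S)$ interpolating $\gamma$ on $S$, so that $\sum_S\int_{I_S}|U_S^{(m)}|^p\le\lambda^p$. By $(\bigstar2)$ and $(\bigstar3)$, $u|_T$ has an extension $F$ with $\|F^{(m)}\|_{L_p}\le C\lambda$. So Lemma \ref{MU} applies, and $\sum_I\mu_I^p\le C\lambda^p$.

On the convex hull of each cluster $\Cc$ put $U=U_{S(\Cc)}$. On each long gap let $U$ be the map given by Lemma \ref{GLUE} for the data of Lemma \ref{MU}. The jets match at all junctions, including one-point clusters. Thus $U\in W^m_p(I_T;V_1)$ and $\int_{I_T}|U^{(m)}|^p\le C\lambda^p$. Extend $U$ to $\R$ by Taylor polynomials. Since $U$ is admissible on every gap, its horizontal lift through $\gamma(x_0)$ agrees with $\gamma$ on $T$.
\end{proof}

\begin{lemma}\label{LIM}
If $\#E\ge m+1$, then $\|\gamma\|_E=\sup\{\|\gamma\|_T:\ T\subset E\text{ finite}\}$.
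\end{lemma}

\begin{proof}
Suppose that the supremum is less than $\lambda<\infty$, and fix an $(m+1)$-point set $T_0\subset E$. For each finite $T$ with $T_0\subset T\subset E$, choose a horizontal extension $(U_T,Z_T)$ of $\gamma|_T$ with $\|U_T^{(m)}\|_{L_p}\le\lambda$. By $(\bigstar5)$ these curves are uniformly Lipschitz on bounded intervals. In particular, $\gamma$ is continuous.

Take an increasing sequence of such sets with union dense in $E$. Along a subsequence, $U_T$ converges in $C^1_{\rm loc}$, and hence so does $Z_T$. The limit is horizontal and satisfies $\|U^{(m)}\|_{L_p}\le\lambda$. It equals $\gamma$ on a dense subset of $E$, and therefore on $E$. The opposite inequality is trivial.
\end{proof}

\noindent\textit{Proof of Theorems \ref{MAIN} and \ref{SEQ}.}
Proposition \ref{FIN} and Lemmas \ref{DE} and \ref{LIM} give $\|\gamma\|_E\le C\Lc(\gamma:E)$. If $E$ is a sequence, each finite subset lies in a finite set $T$ of consecutive terms. The windows of $T$ then consist of consecutive terms of $E$, which gives the upper bound in Theorem \ref{SEQ}. The lower bounds were proved in Section 3.2.\qed

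\section{A criterion in terms of Lagrange polynomials.}

Here we prove Theorem \ref{THICK}. Let $S\subset E$ have $m$ points, and let $F\in L^m_p(\R;V_1)$ agree with $u$ on $S$. By $(\bigstar1)$,
\begin{equation}\label{LAG}
\|F-L_S\|_{[a,b]}\le2\,|I_S|^{m-1/p}\|F^{(m)}\|_{L_p(I_S)}\qquad(a,b\in S,\ a<b).
\end{equation}

\textit{(Necessity.)} Let $(U,Z)$ extend $\gamma$. Lemma \ref{STAB} and \eqref{LAG}, with $F=U$, give
\[
\rho[S]^p\,|I_S|^{1-mp}\le C\int_{I_S}|U^{(m)}|^p .
\]
Summing this inequality and $(\bigstar2)$ as in \eqref{NEC}, we get $\Ac(\gamma:E)\le C\|\gamma\|_E^p$.
\smallskip

\textit{(Sufficiency.)} Let $\lambda^p=\Ac(\gamma:E)<\infty$. By $(\bigstar4)$, $u$ has an extension $F$ with $\|F^{(m)}\|_{L_p}\le C\lambda$. Let $T=\{t_0<\dots<t_n\}\subset E$. For each gap $I_i=[t_i,t_{i+1}]$ choose an $m$-point set $S_i\subset E$ containing $t_i$ and $t_{i+1}$, with $\diam S_i\le\kappa|I_i|$. If $I_{S_i}$ contains at least $m$ points of $T$, replace $S_i$ by $m$ consecutive ones among them, including $t_i$ and $t_{i+1}$.

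Now each $I_{S_i}$ contains at most $m$ points of $T$. Hence $I_{S_i}\cap I_{S_l}=\emptyset$ whenever $|i-l|\ge2m$. For each residue class of $i$ modulo $2m$, the union of the sets $S_i$ is an increasing sequence in which every $S_i$ consists of consecutive terms. It follows that
\[
\sum_i\Big(\rho[S_i]^p\,|I_{S_i}|^{1-mp}+\int_{I_{S_i}}|F^{(m)}|^p\Big)\le C\lambda^p .
\]
By Lemma \ref{STAB}, \eqref{LAG} and the bound $|I_{S_i}|\le\kappa|I_i|$, we obtain
\[
\sum_i|I_i|^{1-mp}\rho(F;t_i,t_{i+1})^p\le C\lambda^p .
\]
Apply Lemma \ref{CORR} with $H=F$ on each $I_i$. The resulting admissible maps fit together, so $\|\gamma\|_T\le C\lambda$. Lemma \ref{LIM} completes the proof.\qed

\section{Horizontal curves in manifolds.}

In this section we prove Theorem \ref{MAN}. Constants may now depend on the distribution, the chart and the data.

\subsection{The end point map.}

We work on $\R^r\times\R^k$ with the distribution $dz=\Theta\,du$, where $\Theta$ is smooth and compactly supported. Horizontal lifts exist for all times and depend continuously on $U\in C^1$. By repeated differentiation of $Z'=\Theta(U,Z)U'$, the lift of a $W^m_p$-map on a compact interval is of class $W^m_p$. As before, $U$ is admissible on $[a,b]$ if it has a lift joining $\gamma(a)$ to $\gamma(b)$.

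We have $[X_v,X_w]=(0,\Omega(v,w))$, where $\Omega(v,w)=(X_v\Theta)w-(X_w\Theta)v$. We also regard the value $\Omega_q$ at a point $q$ as a linear map on $\Lambda^2\R^r$. Along a horizontal curve $\Gamma=(U,Z)$, define matrices $B$ and $A_j$ by
\[
B\nu=(\partial_z\Theta(\Gamma)\,\nu)\,U',\qquad A_0w=\Omega_\Gamma(w,U'),\qquad A_{j+1}=A_j'-BA_j .
\]
For $j\le m-2$, the matrix $A_j(t)$ is a smooth function of
\[
\mathbf j(t)=(\Gamma(t),U'(t),\dots,U^{(m-1)}(t)).
\]
The matrix $A_{m-1}(t)$ is affine in $U^{(m)}(t)$, with coefficients smooth in $\mathbf j(t)$.

For a vertical field $Y=(0,y)$, the field $\partial_tY+[X_{U'(t)},Y]$ is vertical, and along $\Gamma$ it equals $(0,\frac{d}{dt}y-By)$. Taking $U=P$, we get $Y_w^{j+1}=(0,-A_jw)$ along $\Gamma$. So the condition of Definition \ref{ND} says that the linear map
\begin{equation}\label{ONTO}
\Lambda^2\R^r\times(\R^r)^{m-1}\ni(\zeta,w_0,\dots,w_{m-2})\ \longmapsto\ \Omega_q\zeta+\sum_{j=0}^{m-2}A_jw_j\in\R^k
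\end{equation}
is onto at $\mathbf j=(q,P'(x),\dots,P^{(m-1)}(x))$, where $q=\gamma(x)$.

The matrices $A_j$ are those of the usual controllability test for the linearized system \cite[Chapter 1]{Co}. It is also classical to use the second variation to prove openness of the end point map \cite[Chapter 20]{AS}. We need a version with uniform $L^m_p$-bounds on short intervals.

\begin{lemma}\label{GLUEM}
Suppose that \eqref{ONTO} is onto at $\mathbf j_*$. There are a neighborhood $\Oc$ of $\mathbf j_*$, a constant $C$, and for each $\Lambda\ge1$ a number $h_0>0$, such that the statement of Lemma \ref{GLUE} holds under the additional assumptions
\[
h\le h_0,\qquad h^{1/p}\le\mu\le\Lambda,\qquad\mathbf j(t)\in\Oc\ \text{ for all }t\in I .
\]
Here $\mathbf j$ is computed along the lift $\Gamma_0=(U_0,Z_0)$ joining $\gamma(a)$ to $\gamma(b)$.
\end{lemma}

\begin{proof}
Let $\Gc(q,c)$ be the $z$-component at time $1$ of the horizontal curve which starts at $q$ and has $U'=c$. This is a smooth map on $\R^{r+k}\times C([0,1];\R^r)$. Its derivatives up to order three are bounded near $(q_*,0)$, where $q_*$ is the first entry of $\mathbf j_*$. Choose a bounded $\Oc$ so small that these bounds apply for its base points, and that \eqref{ONTO} has uniformly bounded right inverses on $\Oc$. The constants in this proof do not depend on $\Lambda$ or on the parameter $R$ below.

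Put $q=\gamma(a)$ and $\delta=\mu h^{m-1/p}$. For $\phi\in C^1([0,1];\R^r)$ with $\phi(0)=\phi(1)=0$, let $(U_\phi,Z_\phi)$ be the lift of
\[
U_\phi(t)=U_0(t)+\phi((t-a)/h)
\]
starting at $q$. Write $\|\phi\|$ for the $C^1$-norm. We expand $Z_\phi(b)$ to second order in $\phi$.
\smallskip

\textit{The linear term.} Let $\dot U,\dot Z$ be the first variations of $U_\phi,Z_\phi$, and put $\nu=\dot Z-\Theta(\Gamma_0)\dot U$. Differentiating the equation of the lift, we find
\[
\nu'=B\nu+A_0\dot U,\qquad\nu(a)=0,\qquad\nu(b)=\dot Z(b).
\]
Let $\Phi'=B\Phi$, $\Phi(a)=\mathrm{Id}$, and $K=\Phi^{-1}A_0$. Then $\Phi=\mathrm{Id}+O(h)$ on $I$, and
\[
\Phi(b)^{-1}\dot Z(b)=\int_0^1hK(a+hs)\,\phi(s)\,ds .
\]
We have $K^{(j)}=\Phi^{-1}A_j$, so $|K^{(m-1)}|\le C(1+|U_0^{(m)}|)$. Since $h^{1/p}\le\mu$, it follows that $\int_I|K^{(m-1)}|\le C\mu h^{1-1/p}$. Taylor's formula now gives
\[
hK(a+hs)=\sum_{j=0}^{m-2}\frac{h^{j+1}s^j}{j!}A_j(a)+O(\delta).
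\]

\textit{The quadratic term.} We have $Z_\phi(b)=\Gc(q,c+\phi')$, where $c(s)=hU_0'(a+hs)=O(h)$. Hence the quadratic term differs by $O(h\|\phi\|^2)$ from the quadratic term of $\Gc(q,\phi')$. By the equation of the lift, the latter is
\[
\int_0^1(X_{\phi(s)}\Theta)(q)\,\phi'(s)\,ds=\tfrac12\int_0^1\Omega_q(\phi,\phi')\,ds .
\]
The equality holds because the symmetric part of the bilinear integrand is the derivative of a function vanishing at $0$ and $1$.

The remainder is $O(\|\phi\|^3)$. Thus, for $\|\phi\|\le h$, the vector $G(\phi)=\Phi(b)^{-1}(Z_\phi(b)-Z_0(b))$ satisfies
\begin{equation}\label{GEXP}
G(\phi)=\sum_{j=0}^{m-2}\frac{h^{j+1}}{j!}A_j(a)\int_0^1s^j\phi\,ds+\frac12\int_0^1\Omega_q(\phi,\phi')\,ds+O\big(\delta\|\phi\|+h\|\phi\|^2\big).
\end{equation}

\textit{Choice of the perturbation.} Take the Hermite polynomial which vanishes at $0$ and $1$ and whose $j$-th derivatives there are $h^j(v_{x,j}-U_0^{(j)}(x))$, for $x=a$ and $x=b$ respectively. Subtract a combination of the $\beta_j$ to make its moments zero, and call the result $\phi_*$. By \eqref{HYP}, $\|\phi_*\|_{C^m}\le C\delta$.

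For $y\in\R^k$ with $|y|\le1$, let $(\zeta,w_0,\dots,w_{m-2})$ be its image under the chosen right inverse of \eqref{ONTO} at $\mathbf j(a)$. For $R\ge1$ set
\[
\phi_y=\phi_*+R\delta\,\psi_\zeta+R^2\delta^2\sum_{j=0}^{m-2}\frac{j!}{h^{j+1}}\,\beta_jw_j .
\]
Note that $\delta h^{1-m}\le\Lambda h^{1-1/p}$. So if $h_0$ is small in terms of $R$ and $\Lambda$, the last term has $C^m$-norm at most $\delta$, and $\|\phi_y\|_{C^m}\le CR\delta\le h$. Substitution in \eqref{GEXP} gives
\[
G(\phi_y)=R^2\delta^2\Big(\sum_jA_j(a)w_j+\Omega_q\zeta+O(R^{-1}+h)\Big)=R^2\delta^2\big(y+O(R^{-1}+h)\big).
\]
Choose first $R$ and then $h_0$ so that the error term is at most $1$. As in Lemma \ref{CORR}, Brouwer's theorem gives a point $y$ with $G(\phi_y)=0$. Then $U=U_{\phi_y}$ is admissible and has the required derivatives at $a$ and $b$. Finally,
$\|U^{(m)}\|_{L_p(I)}\le\mu+CR\delta h^{1/p-m}\le C\mu$.
\end{proof}

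\subsection{Proof of Theorem \ref{MAN}.}

\textit{(Necessity.)} This is \eqref{NEC}, with $\Gamma$ in place of $U$.
\smallskip

\textit{(Sufficiency.)} Assume \eqref{VM}. By $(\bigstar2)$ and $(\bigstar4)$, $\gamma$ has an extension $\tilde F\in L^m_p(\R;\R^d)$, which need not take values in $M$.

We first show that each $x_*\in E$ has an open neighborhood on which some horizontal $W^m_p$-curve agrees with $\gamma$ at the points of $E$. If $x_*$ is isolated, a constant curve will do. Otherwise, take the chart of Definition \ref{ND} at $q_*=\gamma(x_*)$. After shrinking its domain, we may assume that it is the restriction of a smooth compactly supported map $(\chi_1,\chi_2):\R^d\to\R^r\times\R^k$, and that $\Theta$ extends as in Section 6.1. Put $F=\chi_1\circ\tilde F$. The Taylor polynomial of $F$ at $x_*$ is the polynomial $P$ of Definition \ref{ND}. Hence \eqref{ONTO} is onto at
\[
\mathbf j_*=(q_*,F'(x_*),\dots,F^{(m-1)}(x_*)).
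\]
Let $\Oc$ be given by Lemma \ref{GLUEM}.

Let $J=[x_*-\tau,x_*+\tau]$, where $\tau\le1/2$, and let $T\subset E\cap J$ be any finite set with at least $m+1$ points. For its windows choose horizontal interpolants $\Gamma_S$ whose total energy exceeds the supremum in \eqref{VM} by at most $1$. Apply $(\bigstar1)$ to $\Gamma_S-\tilde F$. It shows that the jets of $\Gamma_S$ on $I_S$ differ from the jet of $\tilde F$ at $x_*$ by $O(\tau^{1-1/p})$, uniformly in $T$ and $S$. Therefore, for small $\tau$, all the curves $\Gamma_S$ stay in the chart and have $\mathbf j(t)\in\Oc$. Also, by the chain rule, $U_S=\chi_1\circ\Gamma_S$ satisfies
\[
|U_S^{(m)}|\le C\,(1+|\Gamma_S^{(m)}|).
\]

Lemma \ref{MU} now gives $\sum_I\mu_I^p\le C_1^p$, with $C_1$ independent of $T$ and $\tau$. Put $\Lambda=C_1+1$, and decrease $\tau$ so that $2\tau\le h_0$. Then Lemma \ref{GLUEM} applies on every long gap $I$, with $\mu=\mu_I+|I|^{1/p}$. Use the resulting maps on the long gaps, and the maps $U_{S(\Cc)}$ on the clusters. As in Proposition \ref{FIN}, we obtain a map $U_T$ whose lift interpolates $\gamma$ on $T$. Since $\sum_I|I|\le1$, the norm $\|U_T^{(m)}\|_{L_p}$ is bounded independently of $T$.

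Let $T$ increase to a dense subset of $E\cap J$. By $(\bigstar5)$ and the continuity of lifts, we get a horizontal $W^m_p$-curve on $J$, with values in $\R^r\times\R^k$, which agrees with $\gamma$ on $E\cap J$. Near $x_*$ it lies in the range of the chart. This proves the local assertion.

It remains to assemble the local extensions. Since $E$ is compact and $\partial E$ is nowhere dense, we can choose $t_0<\dots<t_L$ outside $\partial E$, with $E\subset(t_0,t_L)$, such that each interval $[t_{i-1},t_i]$ meeting $E$ lies in one of the neighborhoods above. Use the corresponding local extension on such an interval, and a constant curve on the other intervals and on the two remaining half-lines.

If $t_i$ is an interior point of $E$, the two curves meeting there both coincide with $\gamma$ near $t_i$, so they fit together. If $t_i\notin E$, we modify them in a small neighborhood of $t_i$ disjoint from $E$. By a smooth change of time, bring the first curve to rest before $t_i$, and start the second from rest after $t_i$. By the Chow--Rashevskii theorem \cite[Chapter 5]{AS}, the two rest points are joined by finitely many integral arcs of smooth horizontal vector fields. Traverse these arcs in the available time, with smooth parametrizations which are constant near their ends. After these finitely many modifications we have a horizontal extension of $\gamma$ in $L^m_p(\R;\R^d)$.\qed

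\subsection{Degenerate data.}

\begin{proposition}\label{EX}
For every $N\ge m+1$ there are a smooth bracket generating distribution on $\R^3$, a compact set $E$ and a continuous map $\gamma:E\to\R^3$ with the following properties. The restrictions of $\gamma$ to $N$-point sets have horizontal extensions with uniformly bounded $m$-th derivatives, so that \eqref{VM} holds. However, $\gamma$ has no horizontal extension of class $L^m_p$.
\end{proposition}

\begin{proof}
Call the interval $[j,j+1]$, $0\le j\le2N$, even or odd according to the parity of $j$. Let $\theta\ge0$ be smooth and vanish exactly on the closed middle thirds of the odd intervals. Let $\chi\in C_c^\infty(-1,2N+2)$ equal $1$ on $[0,2N+1]$. For $0\le\eta\le1$ put
\[
g_\eta(x)=\chi(x)\,(\eta+\theta(x))\prod_{j=1}^{2N}(x-j).
\]
The \textit{cost} of a function $y$ on an interval is $\int(y^2-g_\eta^2)^2dx$. For $\ve,\eta\in(0,1]$, consider the following conditions on $y$:
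\begin{equation}\label{BLOCK}
\begin{gathered}
y(j)=g_\eta(j)\ \ (0\le j\le2N),\qquad y(2N+1)=-g_\eta(2N+1),\\
\text{the cost is $\ve$ on each even interval and $0$ on each odd interval.}
\end{gathered}
\end{equation}
They prescribe the values of $(x,y,z)$ at the nodes $0,\dots,2N+1$, where $z'=(y^2-g_\eta^2)^2$ and $z(0)=0$.
\smallskip

(a) \textit{For each $\ve$ there is an $\eta$ such that, after any one node is deleted, the remaining values are attained by a smooth $y$ with $\|y\|_{C^m}\le C(m,N)$. Moreover, $y=\pm g_\eta$ outside $[0,2N+1]$, and the total cost is $(N+1)\ve$.}

If an end node is deleted, start from $g_\eta$ or $-g_\eta$. If an interior node is deleted, start from $sg_\eta$, where $s$ passes smoothly from $1$ to $-1$ in the middle third of the adjacent odd interval. This passage costs $O(\eta^4)$, which is less than $\ve$ for small $\eta$. Then add a bounded multiple of a fixed bump function inside each even interval. By the intermediate value theorem, the multiples can be chosen to give the required costs.
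\smallskip

(b) \textit{For each $K$ there is an $\ve$ such that \eqref{BLOCK} has no solution with $\|y\|_{W^2_p[0,2N+1]}\le K$, for any $\eta\in(0,1]$.}

Otherwise there are solutions with $\ve\to0$ and $\eta\to\eta_*\in[0,1]$ which converge in $C^1$ to some $y$. On an odd interval each solution equals $g_\eta$ or $-g_\eta$ throughout, so $y=\pm g_{\eta_*}$ there with a constant sign. The same holds on an even interval, because $y^2=g_{\eta_*}^2$ and $g_{\eta_*}$ has no zeros inside it. The zeros $1,\dots,2N$ of $g_{\eta_*}$ are simple and $y\in C^1$, so all the signs agree. This contradicts the values at $0$ and $2N+1$.
\smallskip

For $l\ge1$, choose $\ve_l$ by (b) with $K=l\,2^{l^2}$, and then $\eta_l$ by (a). Map $[-1,2N+2]$ affinely onto $[2^{-l},2^{1-l}]$, multiply $y$ and $g_{\eta_l}$ by $2^{-l^2}$, and rescale the costs accordingly. The sum $g$ of the transplanted functions $g_{\eta_l}$ is smooth. The distribution
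\[
dz=(y^2-g(x)^2)^2\,dx
\]
is bracket generating, because the fourth $y$-derivative of the coefficient is $24$. Let $E$ consist of $0$ and all transplanted nodes. Put $\gamma(0)=0$. At a node $t$ put $\gamma(t)=(t,y,z)$, where $y$ is the prescribed value and $z$ is the sum of the prescribed costs to the left of $t$.

An $N$-point subset of $E$ misses a node in every block. Concatenating the solutions from (a) gives a horizontal interpolant with uniformly bounded $m$-th derivative.

On the other hand, a horizontal extension $(X,Y,Z)$ of $\gamma$ in $L^m_p$ would have $X'(0)=1$. Then $Y\circ X^{-1}$ is of class $W^2_p$ near $0$. For all large $l$, its rescaled restriction to the $l$-th block solves \eqref{BLOCK} with norm at most $C2^{l^2}$. This contradicts (b).
\end{proof}

\medskip
\textit{Concluding remarks.}
\smallskip

$(\bigstar1)$ The number $m+1$ in the finiteness principle cannot be lowered. If $z=0$ and $u$ takes values in a line through the origin, then $\Ec\gamma[S]=0$ for all $m$-point sets $S$, whatever $u$ is.
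\smallskip

$(\bigstar2)$ Thickness is needed in Theorem \ref{THICK}. In $\HH^1$ take $m=3$, $E=\{0,h,1,2\}$ with $h$ small, and $u(t)=(t,0)$. Let $z(0)=0$, and let $z=h^3$ at the other points. Then $\Ac(\gamma:E)\le Ch^{2p}$. For an extension of norm $\lambda$, the map $\phi=U-(t,0)$ satisfies $|\phi''|\le C\lambda$ on $[0,2]$, and hence $\|\phi\|_{[0,h]}\le C\lambda h^2$. By \eqref{QEXP}, $h^3\le C(\lambda h^3+\lambda^2h^4)$. So $\lambda$ is bounded below as $h\to0$.
\smallskip

$(\bigstar3)$ For scalar data on an $(m+1)$-point set $S$, the trace norm in $L^m_p$ is comparable to $(\diam S)^{1/p}$ times the trace norm in $L^m_\infty$. For horizontal curves this fails. In $\HH^1$ take $m=4$ and $S=\{0,h,2h,1,2\}$. Restrict to $S$ the lift of $(t,h^4\beta_0(t/h))$. Then $\Ec\gamma[S]\le Ch$.

Now let $U=(t,0)+\phi$ be the first component of any horizontal interpolant, with $|U^{(4)}|\le\lambda$. Write $\phi=\omega\psi$, where $\omega=t(t-h)(t-2h)$ and $\psi(t)=\Delta^3\phi[0,h,2h,t]$. Then $|\psi'|\le\lambda$ and $\psi(1)=0$. Since $\int_0^{2h}\omega=0$, the area condition on $[0,2h]$ gives $h^5\le C(\lambda h^5+\lambda^2h^6)$. Thus $\lambda$ stays bounded below, while $\Ec\gamma[S]\to0$.

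\begin{thebibliography}{99}
\footnotesize
\bibitem{AS} A. Agrachev, Yu. Sachkov, Control Theory from the Geometric Viewpoint, Springer, Berlin, 2004.
\bibitem{dB} C. de Boor, How small can one make the derivatives of an interpolating function? J. Approx. Theory 13 (1975) 105--116.
\bibitem{Co} J.-M. Coron, Control and Nonlinearity, Amer. Math. Soc., Providence, 2007.
\bibitem{JS} N. Juillet, M. Sigalotti, Pliability, or the Whitney extension theorem for curves in Carnot groups, Anal. PDE 10 (2017) 1637--1661.
\bibitem{LS} E. Le Donne, G. Speight, Lusin approximation for horizontal curves in step 2 Carnot groups, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{PSZ1} A. Pinamonti, G. Speight, S. Zimmerman, A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group, arXiv:1807.07936.
\bibitem{PSZ2} A. Pinamonti, G. Speight, S. Zimmerman, Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group, arXiv:2310.06953.
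\bibitem{SS} L. Sacchelli, M. Sigalotti, On the Whitney extension property for continuously differentiable horizontal curves in sub-Riemannian manifolds, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem{Sh1} P. Shvartsman, Extension criteria for homogeneous Sobolev spaces of functions of one variable, Rev. Mat. Iberoam. 37 (2021).
\bibitem{Sh2} P. Shvartsman, Sobolev functions on closed subsets of the real line, arXiv preprint, 2017.
\bibitem{SZ} G. Speight, S. Zimmerman, A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group, arXiv:2204.03544.
\bibitem{W} H. Whitney, Differentiable functions defined in closed sets. I, Trans. Amer. Math. Soc. 36 (1934) 369--387.
\bibitem{Z1} S. Zimmerman, The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group, arXiv:1507.02240.
\bibitem{Z2} S. Zimmerman, Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group, arXiv:2107.04554.
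\end{thebibliography}
\end{document}
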